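\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf A Quasinormal Sum Rule, Reduced Phase Space and the Area
Spectrum of Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Area spectra obtained from quasinormal modes vary from one black hole to
the next, and often disagree with reduced phase space quantization. We
prove a sum rule that reconciles the two methods. For a nonextremal black
hole in a cavity or in anti-de Sitter space, the frequencies of one partial
wave satisfy $\sum_{|\omega_n|\le R}1/(i\omega_n)=\kappa^{-1}\ln R+O(1)$,
where $\kappa$ is the surface gravity. No asymptotic pattern of the modes
is assumed. A cosmological horizon adds its own inverse surface gravity,
and in asymptotically flat space the rule holds once the branch cut is
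included. It applies to the highly damped modes of Kerr--Newman--(anti-)de
Sitter black holes of any nonextremal spin and charge. Among additive,
scale covariant averages of the spectrum, only this one is independent of
the position of a mirror. With the resulting frequency, Kunstatter's
invariant equals the action variable of the reduced phase space, and the
area spacing is $8\pi\hbar$.
\end{abstract}

\section{Introduction}

A black hole with surface gravity $\kappa$ radiates at the temperature
$\hbar\kappa/2\pi$ \cite{haw}, in gravitational units. Bekenstein
\cite{bek} argued that its horizon area is an adiabatic invariant, and
should have the levels
\begin{equation}
A_n=\alpha\hbar n+{\rm const}.
\end{equation}
Two semiclassical methods have been used to test this proposal. The reduced
phase space method \cite{bk} assumes that the momentum conjugate to the
mass has period $2\pi/\kappa$. It gives $\alpha=8\pi$, also for
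Kerr--Newman black holes \cite{gm}. The quasinormal mode (QNM) method of
Hod \cite{hod} and Kunstatter \cite{kun} reads a frequency $\omega_c$ from
the highly damped modes and quantizes $\int dM/\omega_c$. Setare \cite{set}
took $\omega_c$ to be the asymptotic real part, for Schwarzschild, BTZ,
extremal Reissner--Nordstr\"om, near extremal Schwarzschild--de Sitter and
Kerr black holes. The spectra were in general not equally spaced, and the
discrepancy between the two methods was left unexplained.

Maggiore \cite{mag} replaced the real part by the gap between consecutive
$|\omega_n|$, and obtained $\alpha=8\pi$ for Schwarzschild. This did not
settle the matter. For Kerr the gap is not $\kappa$ \cite{kh,kn} (see
\cite{hat} for a recent systematic expansion), and $8\pi$ is recovered only
for slow rotation \cite{vm}. With several horizons, the overtones need not
form equally spaced sequences at all \cite{ns,ska}. The rotating BTZ black
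hole has two different gaps. Kwon and Nam \cite{kwon} quantized one action
for each, and found that the area is proportional to the sum of the two.
Moreover, a small change of the potential can move the high overtones very
far \cite{inst}.

In this paper we prove that one combination of all the overtones is fixed
by the horizon alone:
\begin{equation}
\sum_{|\omega_n|\le R}\frac1{i\omega_n}=\frac{\ln R}{\kappa}+O(1).
\label{short}
\end{equation}
The precise statement, with the terms for a cosmological horizon and for a
branch cut, is Theorem \ref{main}. Theorem \ref{unique} shows that this
weighting of the modes is forced, and Theorem \ref{kerr} treats the
Kerr--Newman family.

The closest earlier result is due to Dodelson, Iossa, Karlsson and
Zhiboedov \cite{dikz}. For static anti-de Sitter (AdS) black holes they
took the modes to lie asymptotically on one or two lines, and used a
thermal product formula to relate the slopes and spacings to the
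temperature. Their relation is the leading term of Eq.~(\ref{short}) in
that situation. The product formula has since been extended to static black
holes in a cavity \cite{gmv}. For Kerr, Keshet and Neitzke \cite{kn} found
a related identity between the spacings of QNMs and of total transmission
modes. Our proof uses the poles of the ingoing solution at the Matsubara
frequencies, whose role is known from \cite{born,dhs}, and it extends
Lindel\"of's theorem on entire functions \cite{boas} to sectors. What we
add is a proof with bounded remainder and no ansatz for the modes, its
extension to rotating, de Sitter and asymptotically flat black holes, the
uniqueness of the weight, and the consequence for the area spectrum.

\section{Quasinormal Sum Rule and Area Spectrum}

For a black hole with angular momentum $J$ and charge $Q$, Kunstatter's
invariant and its Bohr--Sommerfeld quantization are \cite{kun,set}
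\begin{equation}
I=\int\frac{dM-\Omega\,dJ-\Phi\,dQ}{\omega_c},\qquad I\approx n\hbar .
\label{inv}
\end{equation}
Our task is to extract $\omega_c$ from the spectrum. We take the time
dependence $e^{-i\omega t}$ and consider the radial equation
\begin{equation}
\psi''+\left[(\omega-w(x))^2-V(x)\right]\psi=0,\qquad -\infty<x<x_\infty .
\label{rad}
\end{equation}
The function $w$ describes rotation and charge. It is $C^1$, the potential
$V$ is locally integrable, and both may be complex.

We assume that the horizon is analytic and nondegenerate. That is, there
are constants $\kappa>0$ and $w_H$ such that, for $x\ll0$, both $w-w_H$ and
$V$ are holomorphic functions of $z=e^{2\kappa x}$ vanishing at $z=0$. The
ingoing solution is
\begin{equation}
\psi_H=e^{-i(\omega-w_H)x}\sum_{n\ge0}b_nz^n,\qquad b_0=1 .
\label{psiH}
\end{equation}
The outer end, and the solution $\psi_\infty$ selected there, are of one of
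three kinds.
\begin{itemize}
\item[(a)] \emph{A mirror or an AdS boundary} at $x_\infty=0$. Here $w$ is
$C^1$ up to $0$, and $V=(\nu^2-\frac14)x^{-2}+O(1/|x|)$ with $\nu\ge0$. We
take $\psi_\infty\sim(-x)^{1/2+\nu}$. A Dirichlet mirror has $\nu=1/2$.
\item[(b)] \emph{A cosmological horizon} at $x_\infty=\infty$. The horizon
assumption and Eq.~(\ref{psiH}) apply with $x\to-x$ and constants
$\kappa_c>0$, $w_c$.
\item[(c)] \emph{A flat end} at $x_\infty=\infty$. For large $|x|$ with
$|\arg x|<3\pi/4$, the functions $w$ and $V$ are holomorphic,
$w=O(1/x)$ and $|w'|+|V|=O(|x|^{-2})$. We take $\psi_\infty\sim e^{iS}$ for
$\im\omega>0$, where $S=\omega x-\int_0^xw$. It is continued in $\omega$ to
the plane cut along the negative imaginary axis.
\end{itemize}

Let $W(\omega)$ be the Wronskian of $\psi_H$ and $\psi_\infty$. The QNM
frequencies $\omega_n$ are the zeros, with multiplicity, of
\begin{equation}
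E(\omega)=\frac{W(\omega)}{\Gamma(c)},\qquad
c=1-\frac{i(\omega-w_H)}{\kappa}.
\label{E}
\end{equation}
In case (b) we divide also by the corresponding factor of the cosmological
horizon. Away from the Matsubara points $\omega=w_H-i\kappa n$, $n\ge1$,
these are just the zeros of $W$. At a Matsubara point, $E$ vanishes when a
nonzero solution of the form $e^{-i(\omega-w_H)x}\times(\mbox{holomorphic
in }z)$ obeys the outer condition. Thus we define QNMs by regularity on the
future horizon, as in \cite{war}. This convention matters for special
potentials such as $V=0$.

In case (c), let $E_+$ and $E_-$ be the values of $E$ on the right and left
sides of the cut. The cut carries the density
\begin{equation}
D(y)=\frac1{2\pi i}\frac{d}{dy}\ln\frac{E_-(-iy)}{E_+(-iy)} .
\label{cut}
\end{equation}
A zero of $E_\pm$ on the cut counts as half a mode, and integrals of $D$
are principal values. In cases (a) and (b) we put $D=0$.

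We treat two settings.
\begin{itemize}
\item[I.] The functions $w$ and $V$ do not depend on $\omega$. All modes
are counted. This covers static spherically symmetric black holes in any
dimension, with or without surrounding matter, and the rotating BTZ black
hole.
\item[II.] The functions $w$ and $V$ are polynomials in a parameter $g$,
with coefficients analytic in $x$ along the whole exterior. In case (a),
$w$ and $x^2V$ are also analytic at $x=0$. The assumptions above hold
locally uniformly in $g$, and neither the constants
$\kappa,w_H,\kappa_c,w_c,\nu$ nor the domains of analyticity depend on $g$.
We substitute $g=g(\omega)$, where for each $\epsilon>0$ the function
$g(\omega)$ is holomorphic and bounded for large $|\omega|$ in
\[
\Sigma_\epsilon=\{\im\omega<-|\omega|\sin\epsilon\}.
\]
The modes in $\Sigma_\epsilon$ are counted, for any sufficiently small
fixed $\epsilon$. This setting is needed for Kerr, whose separation
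constant is a multivalued function of $\omega$.
\end{itemize}

\begin{theorem}\label{main}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
In either setting, for fixed large $R_0$ (not a pole of $D$) and
$R\to\infty$,
\begin{equation}
{\cal S}(R)\equiv\sum_{R_0<|\omega_n|\le R}\frac1{i\omega_n}
+\int_{R_0}^\infty\chi(y/R)\,D(y)\,\frac{dy}{y}
=\frac{\ln R}{\kappa_*}+O(1).
\label{rule}
\end{equation}
Here $1/\kappa_*=1/\kappa$ in cases (a) and (c), and
$1/\kappa_*=1/\kappa+1/\kappa_c$ in case (b).
\end{theorem}

The proof has five steps. In the first four, $g$ is an independent
parameter in a bounded set. All solutions are holomorphic in $g$, and the
constants $C$ are independent of $g$ and of $\omega$, with $|\omega|$
large.

\paragraph{Step 1: the horizon.}
Substituting Eq.~(\ref{psiH}) into Eq.~(\ref{rad}) gives
\begin{equation}
4\kappa^2n(n+c-1)\,b_n=\sum_{j=1}^nU_jb_{n-j},
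\end{equation}
where $\sum_{j\ge1}U_jz^j=V+2(\omega-w_H)(w-w_H)-(w-w_H)^2$. Cauchy's
estimate gives $|U_j|\le C|\omega|\rho^{-j}$ for some fixed $\rho>0$.
Hence $B_n=\sum_{j\le n}|b_j|\rho^j$ satisfies
\begin{equation}
B_n\le B_{n-1}\left(1+\frac{C|\omega|}{n\,|n+c-1|}\right).
\end{equation}
At most one $n$ has $|n+c-1|<1/2$, and for that $n$ we have
$|\sin\pi c|\le C|n+c-1|$. Over all other $n$, the sum of $1/(n|n+c-1|)$ is
bounded by an absolute constant, by the Cauchy--Schwarz inequality.
Therefore $|\sin\pi c|\sup_nB_n\le e^{C|\omega|}$. It follows that the
series converges for $|z|\le\rho/2$, and that its only singularities in
$\omega$ are at most simple poles at the Matsubara points. At a fixed $x$
in this range,
\begin{equation}
|\sin\pi c|\left(|\psi_H|+|\psi_H'|\right)\le e^{C|\omega|}.
\label{upH}
\end{equation}
Gronwall's inequality for $|\omega\psi|+|\psi'|$ carries this bound to any
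other fixed $x$.

\paragraph{Step 2: a WKB estimate.}
We use the following form of the Liouville--Green bound \cite{olv}.
Consider a path $x=x_0+se^{i\phi}$ on which $w$ is bounded, and let
\begin{equation}
\im(\omega e^{i\phi})\ge\beta|\omega|\qquad\mbox{for a fixed }\beta>0 .
\label{prog}
\end{equation}
Then $p=\omega-w=S'$ has $\im(pe^{i\phi})>0$ for large $|\omega|$. Write
$\psi=(v_1+v_2)e^{-iS}$ and $\psi'=-ip\,(v_1-v_2)e^{-iS}$.
Equation (\ref{rad}) becomes
\[
v_1'=\sigma,\qquad v_2'=2ipv_2-\sigma,\qquad
\sigma=\frac{iV(v_1+v_2)-p'(v_1-v_2)}{2p}.
\]
The term $2ipv_2$ decreases $|v_2|$ as $s$ increases. Put
$N=|v_1(s_0)|+|v_2(s_0)|$ and
$\Theta=\int_{s_0}^s(|w'|+|V|)\,|p|^{-1}ds$. Gronwall's inequality gives
$|v_1|+|v_2|\le Ne^\Theta$, and hence
\begin{equation}
|v_1(s)-v_1(s_0)|\le N(e^\Theta-1),\qquad
|v_2(s)|\le|v_2(s_0)|+N(e^\Theta-1).
\label{wkb}
\end{equation}
If $\Theta$ is finite we may take $s_0=-\infty$. Iteration of the integral
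equations then gives a unique solution with $(v_1,v_2)\to(1,0)$ there. The
same statements hold for $e^{+iS}$ with $s$ decreasing.

\paragraph{Step 3: the outer solution.}
In case (a), put $t=-x$ and $\psi_\infty=t^{1/2+\nu}v$. Then
\begin{equation}
v(t)=1+\int_0^t t_1^{-1-2\nu}\int_0^{t_1}t_2^{1+2\nu}P(t_2)v(t_2)\,dt_2\,dt_1,
\label{volt}
\end{equation}
where $P=V-(\nu^2-\frac14)t^{-2}-p^2$. Near $t=0$ we have $|P|\le k^2+k/t$
with $k=C|\omega|$. Since
$(t^{1+2\nu}(e^{kt})')'\ge t^{1+2\nu}(k^2+k/t)e^{kt}$, the iteration
converges, with $|v|\le e^{kt}$ and $|v'|\le ke^{kt}$.

Case (b) is covered by Step 1.

In case (c), apply Step 2 on rays $x=X+se^{i\phi}$, $s\ge0$, with $X$ large
and $|\phi|\le2\pi/3$. There $\Theta=O(1/|\omega|)$. By Cauchy's theorem,
rays that satisfy Eq.~(\ref{prog}) for the same $\omega$ give the same
solution. This continues $\psi_\infty$ to $-5\pi/8<\arg\omega<13\pi/8$,
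which extends beyond both sides of the cut. It also gives
$|\psi_\infty(X)|+|\psi_\infty'(X)|\le e^{C|\omega|}$.

In every case, therefore, $E$ is holomorphic, and so is
\begin{equation}
G=W\sin\pi c=\frac{\pi E}{\Gamma(1-c)},\qquad |G|\le e^{C|\omega|}.
\label{up}
\end{equation}
In case (b), $G$ contains a second sine factor.

\paragraph{Step 4: a lower bound.}
Consider the line $x=se^{i\phi}$, with $s<0$ in case (a). In setting I take
$\phi=0$. In setting II take $\phi=\pm\phi_0$ with $\phi_0>0$ small. This
is allowed, because the coefficients are holomorphic in a half-plane at each
horizon, in a sector at a flat end, and near the remaining real segment. We
claim that, for large $\omega$ satisfying Eq.~(\ref{prog}),
\begin{equation}
\ln|W(\omega)|=O(\ln|\omega|).
\label{low}
\end{equation}

By Eq.~(\ref{psiH}), the solution $\psi_H$ has $(v_1,v_2)\to(k_H,0)$ as
$s\to-\infty$. Here $k_H=\exp(i\int_{-\infty}^0(w-w_H)\,dx)$ is bounded
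away from zero and infinity. In cases (b) and (c), the analogous statement
holds for $\psi_\infty$ at $s=+\infty$ with a constant $k_\infty$, and
$\Theta=O(1/|\omega|)$. Evaluating at $x=0$, Eq.~(\ref{wkb}) gives
$W=2i\omega k_Hk_\infty(1+O(1/|\omega|))$.

In case (a), put $\zeta=i\omega x$, so that $\re\zeta\ge\beta|\zeta|$, and
evaluate $W$ at $|\zeta|=T$. Up to this point $\Theta\le C/T+o(1)$ as
$|\omega|\to\infty$. Hence both $\psi_H$ and $-\partial_\zeta\psi_H$ equal
$k_He^{-\zeta}(1+O(1/T)+o(1))$. For $|\zeta|\le T$ we have
$P/\omega^2=-1+O((1+|\zeta|^{-1})/|\omega|)$. By Eq.~(\ref{volt}),
$|\omega|^{1/2+\nu}\psi_\infty$ therefore converges, up to a constant phase
and together with its $\zeta$ derivative, to
$2^\nu\Gamma(1+\nu)\sqrt\zeta\,I_\nu(\zeta)$. At $|\zeta|=T$, both
$\sqrt\zeta\,I_\nu(\zeta)$ and its derivative equal
$(2\pi)^{-1/2}e^\zeta(1+O(1/T))$. Fixing first $T$ large and then taking
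$|\omega|$ large, we find that $|W|\,|\omega|^{\nu-1/2}$ is bounded away
from zero and infinity. This proves Eq.~(\ref{low}).

In setting I, Eq.~(\ref{low}) holds on the ray $\arg\omega=\pi/4$. In
setting II we fix $\epsilon<\phi_0/4$ and put $g=g(\omega)$. Then
Eq.~(\ref{low}) holds in the two thin sectors that make up
$\Sigma_{\epsilon/2}\setminus\Sigma_{3\epsilon}$, with $\phi=\phi_0$ on the
right and $\phi=-\phi_0$ on the left. These sectors contain no large modes,
and $\ln|W|$ is harmonic in them. The gradient estimate for harmonic
functions gives
\begin{equation}
W'/W=O(\ln|\omega|/|\omega|)\qquad\mbox{in }
\Sigma_\epsilon\setminus\Sigma_{2\epsilon}.
\label{edge}
\end{equation}

\paragraph{Step 5: counting.}
We work at large $|\omega|$, in the whole plane for setting I and in
$\Sigma_{\epsilon/2}$ for setting II. In case (c) the region is cut, and
each side is extended beyond the cut as in Step 3. Every component contains
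a nonvertical ray on which Eq.~(\ref{low}) holds, and on such a ray
$|\sin\pi c|\ge1$ for large $|\omega|$.

On the rescaled region $1/2<|\zeta|<4$, the subharmonic functions
$R^{-1}\ln|G(R\zeta)|$ are thus uniformly bounded above, and uniformly
bounded below at one fixed point. Such a family is bounded in
$L^1_{\rm loc}$ \cite[Theorem 4.1.9]{hor}. Its Laplacians are then positive
measures of locally bounded mass. By the Riesz decomposition, its gradients
are also bounded in $L^1_{\rm loc}$. Let ${\cal A}_R$ be the part of the
annulus $R\le|\omega|\le2R$ in which modes are counted. Undoing the
scaling, we obtain
\begin{equation}
\#\{\omega_n\in{\cal A}_R\}\le CR,\qquad
\int_{{\cal A}_R}|W'/W|\,d^2\omega\le CR^2 .
\label{L1}
\end{equation}
Here we used that every zero of $E$ is a zero of $G$, and that
$|\cot\pi c|$ has integral $O(R^2)$ over the annulus.

Now define
\[
h(\omega)=\frac{\eta(\arg\omega)}{i\omega}
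\left[\chi(|\omega|/R)-\chi(|\omega|/R_0)\right].
\]
In setting I, $\eta=1$. In setting II, $\eta$ is smooth, equals $1$ on
$\Sigma_{2\epsilon}$ and vanishes outside $\Sigma_\epsilon$. The
Cauchy--Pompeiu formula for $hW'/W$ reads
\begin{equation}
\sum_{{\rm zeros\ of\ }W}h-\sum_{{\rm poles\ of\ }W}h
+\int h(-iy)D(y)\,dy
=-\frac1\pi\int\frac{\partial h}{\partial\bar\omega}\frac{W'}{W}\,d^2\omega .
\label{cp}
\end{equation}
The integral on the left comes from the two sides of the cut, since
$W_-/W_+=E_-/E_+$. Indenting the contour around a point on the cut produces
the half weights and the principal value.

We have $\partial h/\partial\bar\omega=O(|\omega|^{-2})$, and this
derivative vanishes except where a cutoff varies. The inner annulus
contributes a constant to the right side of Eq.~(\ref{cp}). The outer
annulus contributes $O(1)$ by Eq.~(\ref{L1}), and the thin sectors
contribute $O(1)$ by Eq.~(\ref{edge}).

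Since $W=E\,\Gamma(c)$, the two sums on the left equal
\[
\sum_nh(\omega_n)-\sum_{n\ge1}h(w_H-i\kappa n)
=\sum_nh(\omega_n)-\frac{\ln R}{\kappa}+O(1).
\]
In case (b) there is a second such term, with $\kappa_c$. By
Eq.~(\ref{L1}), replacing the smooth cutoff by a sharp one changes the sum
over modes by $O(1)$. This proves Theorem \ref{main}. \hfill$\Box$

\paragraph{The classical frequency.}
A single ladder $i\omega_n=n\omega_0+O(1)$ has
${\cal S}(R)=\omega_0^{-1}\ln R+O(1)$, and $\omega_0$ is its transition
frequency in Maggiore's sense. We extend this to an arbitrary spectrum by
defining
\begin{equation}
\frac1{\omega_c}=\lim_{R\to\infty}\frac{{\cal S}(R)}{\ln R}.
\label{wc}
\end{equation}
Theorem \ref{main} says that the limit exists and that $\omega_c=\kappa_*$.
In setting I it is unaffected by any change of $V$ on a compact interval,
however far the individual overtones move. If there is no cut and the modes
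happen to form finitely many towers $\omega=n\delta_j+o(n)$, then
\begin{equation}
\sum_j\frac1{i\delta_j}=\frac1{\kappa_*}.
\label{towers}
\end{equation}

One could try to weight the modes by another function $f(\omega)$. On
dimensional grounds it should be homogeneous of degree $-1$, and a tower
then contributes $f(\delta)$. The gap of the moduli corresponds to
$f\propto1/|\omega|$, and the gap of the imaginary parts to
$f\propto1/|\im\omega|$. However, the area quantum of a black hole should
not depend on where a mirror for the test field is placed. This requirement
fixes $f$.

\begin{theorem}\label{unique}
Let $f$ be real, continuous and homogeneous of degree $-1$ on
$\im\omega<0$, with $f(-\bar\omega)=f(\omega)$. Take $w=0$ and the near
extremal Schwarzschild--de Sitter potential
$V=\kappa^2\ell(\ell+1)/\cosh^2\kappa x$ of \cite{cl}, with $\ell\ge1$ and
a mirror at $x=d>0$. Then
\[
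\lim_{R\to\infty}\frac1{\ln R}\sum_{R_0<|\omega_n|\le R}f(\omega_n)
\]
exists. It is independent of $d$ if and only if $f$ is a constant multiple
of $\re(1/i\omega)$.
\end{theorem}

To prove this, set $\kappa=1$ and let $F(c;\xi)={}_2F_1(j,1-j;c;\xi)$,
where $j(1-j)=\ell(\ell+1)$. Then $\re j=1/2$, so $\sin\pi j\ne0$. The
ingoing solution is $\psi_H=e^{-i\omega x}F(c;\xi)$, with $c=1-i\omega$ and
$\xi=(1+e^{-2x})^{-1}$. At the mirror, the hypergeometric connection
formula gives
\begin{equation}
F(c;\xi)=\frac{\Gamma(c)\Gamma(c-1)}{\Gamma(c-j)\Gamma(c-1+j)}F(2-c;1-\xi)
+e^{2i\omega d}\,\frac{\sin\pi j}{\sin\pi c}\,F(c;1-\xi).
\label{conn}
\end{equation}
For $n\ge1$ we have $|(j)_n(1-j)_n|/n!\le C(n-1)!$, and
\[
\left|\frac{(n-1)!}{(c)_n}\right|
=\left|\sum_{k=0}^{n-1}\binom{n-1}{k}\frac{(-1)^k}{c+k}\right|
\le\frac{2^{n-1}}{|\im c|}.
\]
Since $1-\xi<1/2$, both functions $F$ on the right of Eq.~(\ref{conn}) are
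$1+O(1/|\re\omega|)$. By Stirling's formula, the mode condition in a sector
$\re\omega\ge\epsilon|\omega|$ becomes
\[
2i\sin(\pi j)\,e^{(2id-\pi)\omega}=1+O(1/|\omega|).
\]
For small $\epsilon$, Rouch\'e's theorem shows that the large modes in this
sector form one simple tower,
\begin{equation}
\omega_n=n\delta+O(1),\qquad \delta=\frac{\pi}{d+i\pi/2},\qquad
\re\frac1{i\delta}=\frac12 .
\end{equation}
The reflected sector contains the tower $-\bar\omega_n$. These two towers
already saturate Eq.~(\ref{rule}). The remaining large modes have
$|\re\omega|<\epsilon|\omega|$, and they have $\im\omega<0$ because $V>0$.
The real part of Eq.~(\ref{rule}) then shows that $\sum1/|\omega|$
converges over them. Hence the limit in the theorem is $2f(\delta)$.

As $d$ ranges over $(0,\infty)$, the step $\delta$ takes every direction in
the open fourth quadrant, while $\re(1/i\delta)$ stays equal to $1/2$. By
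homogeneity, symmetry and continuity, $f(\delta)$ is constant exactly when
$f$ is a multiple of $\re(1/i\omega)$. \hfill$\Box$

\medskip
The constant is fixed by asking that a single ladder return its own
spacing. Since $\im{\cal S}(R)$ is bounded, this leads back to
Eq.~(\ref{wc}). In the same example Maggiore's gap is
$|\delta|=2\kappa(1+4\kappa^2d^2/\pi^2)^{-1/2}$, which depends on the
mirror.

We can now evaluate Eq.~(\ref{inv}). In cases (a) and (c), the first law
$dM-\Omega\,dJ-\Phi\,dQ=\kappa\,dA/8\pi$ makes the integrand an exact
differential. Thus
\begin{equation}
I=\frac{A}{8\pi}+{\rm const},\qquad A_n\approx8\pi\hbar\,n+{\rm const}.
\label{area}
\end{equation}
We turn to the black holes of \cite{set}. The asymptotic formulas quoted
from the literature below serve only as checks.

\paragraph{Schwarzschild and Reissner--Nordstr\"om black holes.}
These belong to setting I, so Eq.~(\ref{area}) holds for every $|Q|<M$,
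with a mirror at any radius or with none. For Schwarzschild without a
mirror there are two towers with $\delta=-i\kappa$, which contribute
$2/\kappa$. The cut must therefore contribute $-1/\kappa$. Indeed, the
asymptotic transmission amplitude of \cite{mn} gives
\[
\frac{E_-}{E_+}\approx-\frac{1+3e^{2\pi\omega/\kappa}}{3+e^{2\pi\omega/\kappa}}.
\]
At $\omega=-iy$ this winds once clockwise as $y$ increases by $\kappa$, so
$D$ has mean $-1/\kappa$. Keeping a single tower happens to give the total,
which explains the value found in \cite{mag}.

\paragraph{BTZ and other AdS black holes.}
The BTZ black hole with AdS radius $l$ has two towers, with
$i\delta_\pm=2(r_+\pm r_-)/l^2$ \cite{bir}. They satisfy
\[
\frac1{i\delta_+}+\frac1{i\delta_-}=\frac{l^2r_+}{r_+^2-r_-^2}=\frac1\kappa .
\]
Thus Eq.~(\ref{area}) replaces the spectrum $A_n\propto\sqrt n$ of
\cite{set}, and it accounts for the observation in \cite{kwon}. The
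five-dimensional AdS black brane has oblique towers
$\delta=\kappa(\pm1-i)$ \cite{sta}, which also satisfy Eq.~(\ref{towers}).

\paragraph{Schwarzschild--de Sitter black holes.}
Here $dM=\kappa\,dA/8\pi=-\kappa_c\,dA_c/8\pi$, where $A_c$ is the area of
the cosmological horizon. A mirror between the horizons gives
Eq.~(\ref{area}). Without a mirror the modes see both horizons, and
\begin{equation}
I=\int\left(\frac1\kappa+\frac1{\kappa_c}\right)dM
=\frac{A-A_c}{8\pi}+{\rm const}.
\label{ds}
\end{equation}
So $A_c-A$ has spacing $8\pi\hbar$ for every nonextremal mass, whether or
not $\kappa/\kappa_c$ is rational. Unlike the near extremal spacing in
\cite{set}, this does not depend on the multipole. As a check, the near
extremal spectrum has two towers with $\delta=-i\kappa$ \cite{cl}, and
there $\kappa_c=\kappa$.

\paragraph{Kerr and Kerr--Newman black holes.}
We allow any cosmological constant $\Lambda$ and use the coordinates of
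\cite{cck}. With $u=\cos\theta$, put
\begin{gather*}
\Delta=(r^2+a^2)(1-\Lambda r^2/3)-2M_0r+Q_0^2,\\
\Xi=1+\Lambda a^2/3,\qquad \Delta_u=1+(\Xi-1)u^2 .
\end{gather*}
We assume $M_0,a,\Xi>0$. The charges in the first law are $M=M_0/\Xi^2$,
$J=aM$ and $Q=Q_0/\Xi$, and $\kappa=\Delta'(r_+)/2(r_+^2+a^2)$. A scalar
field $e^{-i\omega t+im\varphi}Y(r)Z(u)$ of mass $\mu$ and charge $e$ obeys
\begin{gather}
(\Delta Y')'+\left[\frac{((r^2+a^2)\omega-k)^2}{\Delta}-\mu^2r^2-\lambda\right]Y=0,
\qquad k=a\Xi m+eQ_0r,\label{Y}\\
-((1-u^2)\Delta_uZ')'
+\left[\frac{(a\omega(1-u^2)-\Xi m)^2}{(1-u^2)\Delta_u}+\mu^2a^2u^2\right]Z
=\lambda Z .\label{Z}
\end{gather}

\begin{theorem}\label{kerr}
For each $m$ and each $L=0,1,2,\dots$, Eq.~(\ref{Z}) has a simple
eigenvalue
\begin{equation}
\lambda_L=a^2\omega^2-2a\Xi m\omega+i(2L+1)\sqrt\Xi\,a\omega+o(\omega),
\label{lam}
\end{equation}
holomorphic for large $|\omega|$ in every $\Sigma_\epsilon$. If the
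horizons bounding the exterior are nondegenerate, the modes on this branch
satisfy Eq.~(\ref{rule}). The outer end may be a mirror at any radius, a
cosmological horizon, an AdS boundary with $\mu^2l^2\ge-9/4$, or a flat end
with $\mu=0$. Equation (\ref{rule}) holds likewise for the Teukolsky
equation of any spin on asymptotically flat nonextremal Kerr.
\end{theorem}

These are the equatorially confined branches on which the highly damped
modes are studied in \cite{kh,kn}. To construct them, let
$\gamma^2=-a^2\omega^2+2(\Xi-1)am\omega$, with $\gamma=ia\omega+O(1)$.
Expanding the square in Eq.~(\ref{Z}) shows that
$\lambda-a^2\omega^2+2a\Xi m\omega$ is an eigenvalue of
\[
H=H_0+\gamma^2\frac{\Xi u^2}{\Delta_u},\qquad
H_0=-\partial_u(1-u^2)\Delta_u\partial_u
+\frac{\Xi^2m^2}{(1-u^2)\Delta_u}+\mu^2a^2u^2 .
\]
With regularity at $u=\pm1$, the operator $H_0$ is self-adjoint. Adding a
constant, we may assume $H_0\ge0$. Write $\gamma=\rho e^{i\phi}$ and
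\[
K_\rho(\phi)=\frac H\gamma=e^{-i\phi}\frac{H_0}{\rho}
+e^{i\phi}\rho\,\frac{\Xi u^2}{\Delta_u}.
\]
We let $\phi$ be complex, with $|\re\phi|<\pi/2$. Then $K_\rho(\phi)$ is a
holomorphic family of m-accretive operators \cite{kato}, so
$\|(K_\rho+1)^{-1}\|\le1$. Rescale by $\xi=\sqrt\rho\,u$ and extend the
resolvent by zero to $L^2(\mathbb R)$.

For imaginary $\phi$, the operator $K_\rho$ is self-adjoint, and its
potential has a single nondegenerate well at $u=0$. By the harmonic
approximation \cite{sim}, its ordered eigenvalues and their eigenfunctions
converge as $\rho\to\infty$ to those of
\[
K_\infty(\phi)=-e^{-i\phi}\partial_\xi^2+e^{i\phi}\,\Xi\,\xi^2 .
\]
So the resolvents converge in norm for imaginary $\phi$. By Vitali's
theorem they converge in norm, locally uniformly, in the whole strip. The
spectrum of $K_\infty(\phi)$ consists of the simple eigenvalues
$(2L+1)\sqrt\Xi$ throughout the strip \cite{dav}. Therefore, for large
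$|\gamma|$ with $|\arg\gamma|\le\pi/2-\epsilon/2$, the operator $H/\gamma$
has exactly one eigenvalue near $(2L+1)\sqrt\Xi$. It is simple, hence
holomorphic in $\gamma$, and it tends to that value. This proves
Eq.~(\ref{lam}).

For the radial equation, write $\lambda_L=a^2\omega^2+g\omega$, so that
$g(\omega)$ is bounded. As in \cite{kh}, introduce
\[
q=(r^2+a^2)^2-a^2\Delta=\Xi r^2(r^2+a^2)+a^2(2M_0r-Q_0^2).
\]
We have $2M_0r_+-Q_0^2=(r_+^2+a^2)(1-\Lambda r_+^2/3)>0$, where for
$\Lambda>0$ the inequality follows from $\Delta'(r_+)>0$. Thus $q>0$ for
$r\ge r_+$. With $dx=\sqrt q\,dr/\Delta$ and $\psi=q^{1/4}Y$,
Eq.~(\ref{Y}) becomes Eq.~(\ref{rad}), with
\begin{equation}
w=\frac{(r^2+a^2)k+g\Delta/2}{q},\qquad
V=w^2-\frac{k^2}q+\frac{\mu^2r^2\Delta}{q}
+\frac{\partial_x^2\,q^{1/4}}{q^{1/4}} .
\label{wV}
\end{equation}
At $r_+$, the function $dx/dr$ has a simple pole with residue $1/2\kappa$,
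so $e^{2\kappa x}$ is a holomorphic coordinate there. At this point $V=0$,
and $w=k/(r_+^2+a^2)$ is independent of $g$. The same holds at a
cosmological horizon. For $\Lambda=-3/l^2$, the function $1/r$ is
holomorphic in $x\sim-\sqrt\Xi\,l^2/r$, and Eq.~(\ref{wV}) gives case (a)
with $\nu^2=9/4+\mu^2l^2$. For $\Lambda=\mu=0$ we have
$x=r+2M\ln r+O(1)$, $w=O(1/r)$ and $|w'|+|V|=O(|r|^{-2})$, also for complex
$r$, which is case (c). Setting II therefore applies.

For spin $s$ on Kerr \cite{teu}, the term $m^2/(1-u^2)$ in $H_0$ becomes
$(m+su)^2/(1-u^2)-s$, and $K_\rho$ acquires the term $-2isu$. Since
$2|u|\le\rho^{-1/2}(1+\rho u^2)$, this term has relative form bound
$O(\rho^{-1/2})$ and does not change the limit of the resolvent. Let $Y$ be
$\Delta^{s/2}$ times Teukolsky's radial function. Then Eq.~(\ref{wV}) holds
with $k=am+is(r-M)$ and with $g$ replaced by $g-4isr$, for a bounded
$g(\omega)$. The assumptions are again satisfied, now with
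$w_H=m\Omega+is\kappa$. \hfill$\Box$

\medskip
Thus Eq.~(\ref{area}) holds at every nonextremal spin and charge, with no
expansion in $J/M^2$. With a cosmological horizon and no mirror,
Eq.~(\ref{ds}) holds at fixed $J$ and $Q$. For Kerr without a mirror, the
single tower of \cite{kh} has a gap $\hat\delta$ different from $\kappa$,
so the cut must carry the remainder $1/\kappa-1/\hat\delta$. This is
exactly the value of $D$ given by the asymptotic transmission amplitude in
Eq.~(37) of \cite{kn}. It is the term missing from the treatments in
\cite{vm}.

\section{Reduced Phase Space and the Quasinormal Period}

At fixed $J$ and $Q$, the reduced phase space has coordinates $M$ and
$P_M$, with symplectic form $dM\wedge dP_M$ \cite{bk,gm}. Suppose that
$P_M$ has some period $\tau(M)$. The action and angle variables are
\begin{equation}
I_\tau=\frac1{2\pi}\int\tau(M)\,dM,\qquad \vartheta=\frac{2\pi P_M}{\tau},
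\end{equation}
where the integral starts at the extremal mass. Comparison with
Eq.~(\ref{inv}) shows that the two methods quantize the same function if
and only if $\tau=2\pi/\omega_c$.

In \cite{bk} the period is set equal to $2\pi/\kappa$ on Euclidean grounds.
The discrepancy found in \cite{set} is therefore the statement that the
asymptotic real part of the frequencies is not $\kappa$. The same objection
applies, in general, to the gap within one tower. On the other hand, in
cases (a) and (c) Theorem \ref{main} gives
\begin{equation}
\frac{2\pi}{\kappa}=2\pi\lim_{R\to\infty}\frac{{\cal S}(R)}{\ln R}.
\label{period}
\end{equation}
The Euclidean period can thus be recovered from the Lorentzian spectrum of
any one partial wave. When the modes form towers and there is no cut, it is
the sum of their complex periods $2\pi/i\delta_j$.

With this period, $I_\tau=I=(A-A_0)/8\pi$, where $A_0(J,Q)$ is the extremal
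area. Following \cite{bk}, one passes to the canonical pair
$X=\sqrt{2I}\cos\vartheta$, $\Pi_X=\sqrt{2I}\sin\vartheta$ and quantizes
$I=(X^2+\Pi_X^2)/2$ as an oscillator. This gives
\begin{equation}
A_n=A_0(J,Q)+8\pi\hbar\left(n+\tfrac12\right),\qquad n=0,1,2,\dots,
\end{equation}
which is Eq.~(\ref{area}) with its constant fixed. With a cosmological
horizon and no mirror, Eq.~(\ref{ds}) is the difference of the action
variables of the two horizons.

\section{Conclusions}

We have proved that the sum of $1/i\omega_n$ over the quasinormal spectrum
diverges logarithmically, with coefficient $1/\kappa$ for each horizon
bounding the exterior. The result needs no asymptotic formula for the
modes. It survives rotation, charge and mirrors, and in the static case it
survives arbitrary changes of the potential on a compact interval. Within
the class of additive weights considered, no other weight is independent of
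the mirror. The frequency defined in this way turns Kunstatter's invariant
into $A/8\pi$. The unequal spacings of \cite{set}, and the restriction to
slow rotation in \cite{vm}, arise from using only part of the spectrum.

The result has limits. In asymptotically flat space the discrete modes
alone do not obey the rule, and the branch cut must be included. The proof
requires a separable wave equation and $\kappa>0$. It does not cover
exactly extremal black holes, although the spacing remains $8\pi\hbar$
arbitrarily close to them. Finally, the three theorems are statements about
classical wave equations. The Bohr--Sommerfeld rule (\ref{inv}), the use of
a quasinormal frequency in it, and the periodicity of $P_M$ remain
postulates about quantum gravity. We have shown that, with the frequency
(\ref{wc}), these postulates give the same area spectrum.

\end{document}
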